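\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hk}{\hat k}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Mass-imbalanced Fermi polaron in one dimension: Exact diagonalization in a basis of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an impurity of arbitrary mass that repels $N$ free fermions on a ring through a contact potential. Diagonalization in a truncated Bethe Ansatz basis has been proposed for this non-integrable problem, with no bound on the eigenvalue error or on the size of the basis. We construct an explicit basis of $(N/\epsilon)^{O(1)}$ Slater determinants and prove that it gives the ground-state energy at any total momentum to accuracy $\epsilon$. The same holds for every level within $N^{-1}\log(N/\epsilon)$ Fermi energies of the ground state. The exponent depends only on the mass ratio and the coupling, and both are arbitrary. The proof rests on a second result: the group velocity of the polaron stays strictly below the Fermi velocity, uniformly in $N$.
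\end{abstract}

\maketitle

\section{Introduction}

A single particle moving through a one-dimensional Fermi or Tonks--Girardeau gas is among the simplest polaron problems, and it is accessible in cold-atom experiments \cite{Palzer,Meinert}. When the impurity mass $M$ equals the host mass $m$, the Bethe Ansatz gives the spectrum \cite{McGuire} and the matrix elements needed for dynamics \cite{Mathy}. No such solution is available for $M\ne m$.

Burovski, Gamayun and Lychkovskiy \cite{BGL} proposed to diagonalize the unequal-mass Hamiltonian in a finite set of equal-mass eigenstates, and demonstrated this for $N=5$ host particles. They monitor the truncation by the weight of one initial state that falls outside the set. This leaves two questions open. The missing weight refers to a single vector, and no inequality converts it into an eigenvalue error. It is also unknown how many states are needed as $N$ grows.

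In this paper we obtain both an error bound and a size bound by using a different basis. For every mass ratio, repulsive coupling and total momentum, an explicit matrix of size polynomial in $N$ and $1/\epsilon$ gives the low-lying levels to accuracy $\epsilon$. To our knowledge this is the first polynomial guarantee for a Fermi polaron with recoil.

The closest earlier results concern impurities that do not move. For an interaction confined to a fixed number of modes, Bravyi and Gosset \cite{BG} gave a quasi-polynomial algorithm for the ground-state energy. Arunachalam \emph{et al.} \cite{IBM} and Jiang \emph{et al.} \cite{Jiang} recently made it polynomial. Our basis is of the same kind as theirs: logarithmic shells \cite{Wilson} with a chain of orthogonal polynomials \cite{Chin} in each, truncated by total degree and analyzed through multiparticle pull-through identities. Their theorems do not cover a mobile impurity, for two reasons. First, recoil is an unbounded quartic interaction among \emph{all} modes. Second, their proofs use the fact that removing an excitation cannot take the system below its global ground-state energy. Here the removal changes the total momentum and the particle number, and it can lower the energy of the polaron. We must show that this gain is strictly smaller than the energy of the removed excitation.

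This requires the polaron to be strictly subsonic. That property is a standard premise of effective theories \cite{Lamacraft,IG}, and at equal masses the velocity is known explicitly \cite{GL}. We prove it for all masses and repulsive couplings.

Other approaches to the unequal-mass problem include time-dependent matrix product states \cite{Knap}, Hartree--Fock theory in the impurity frame \cite{Kain}, and the mass-gap approximation \cite{Chen}. The transcorrelated method improves the convergence of exact diagonalization from the inverse first to the inverse third power of the number of plane waves \cite{Jeszenszki}, but its full many-body basis is exponentially large in $N$. None of these methods comes with a bound of the kind proved here.

Section \ref{sec:model} defines the model and the basis. Section \ref{sec:results} states and proves the results, and Sec.~\ref{sec:concl} discusses their scope.

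\section{Model and method}
\label{sec:model}

As in Ref.~\cite{BGL}, we take $N$ spinless fermions and one impurity on a ring of length $L$,
\begin{equation}
H=\frac{\hat P_X^2}{2M}+\sum_{i=1}^N\frac{\hat p_i^2}{2m}+\frac gm\sum_{i=1}^N\delta(X-x_i),\qquad g>0 .
\end{equation}
We set $\hbar=2m=k_F=1$, where $k_F=\pi N/L$. Then $L=\pi N$, the Fermi velocity is $2$, and the momentum spacing is $d=2/N$. The remaining parameters are $\eta=m/M$ and $u=g/m$. Throughout, $C$ denotes a positive constant that depends only on $\eta$ and $u$ and may change from line to line.

\subsection{Hamiltonian in the impurity frame}

Let $c_k$ annihilate a fermion of momentum $k$ in the frame of the impurity \cite{LLP}. Define
\[
q_k=\big||k|-1\big|,\qquad \omega_k=|k^2-1|\ge q_k,\qquad \sigma_k=\operatorname{sgn}(|k|-1).
\]
Put $a_k=c_k$ for particles ($\sigma_k=1$), $a_k=c_k^\dagger$ for holes ($\sigma_k=-1$), and $n_k=a_k^\dagger a_k$. At total momentum $Q$, after subtracting the energy of the Fermi sea,
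\begin{equation}
H(Q)=\eta p^2+T+V,\qquad p=Q-P,\quad P=\sum_k k\,c_k^\dagger c_k,\quad T=\sum_k\omega_kn_k,\quad V=u\,b^\dagger b .
\label{H}
\end{equation}
Here $b=b[1]$ and $b[f]=L^{-1/2}\sum_kf_kc_k$.

Shifting all fermion momenta by $x$ turns $H(Q)$ into $H(Q-Nx-x/\eta)$ plus a constant. We may therefore take $k\in1+d(\mathbb Z+\frac12)$, which is automatic for odd $N$ and follows from $x=d/2$ for even $N$. Taking $x\in d\mathbb Z$, we may also assume $|Q|\le Q_*:=1+1/\eta$ when computing levels.

The levels of $H(Q)$ with $N$ fermions are $E_0\le E_1\le\dots$. We also use Eq.~\eqref{H}, with the same $L$ and Fermi level, for $N'\neq N$ fermions, and write $\E_{N'}(Q)\ge0$ for its lowest eigenvalue. This function is even in $Q$. The Fermi sea shifted by $jd$, with $|Q-2j|\le1$, has energy at most $\eta+u/\pi+(|Q|+1)^2/N$. Hence
\begin{equation}
\E_N(Q)\le C_0:=\eta+u/\pi+(Q_*+1)^2\qquad\text{if } |Q|\le Q_*\ \text{ or }\ (|Q|+1)^2\le N .
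\label{C0}
\end{equation}
For real $f$ and $K\ge1$, the anticommutation relations and the Cauchy--Schwarz inequality give
\begin{equation}
b[f]^\dagger b[f]\le\frac2L\sum_{|k|\le K}f_k^2+\frac2L\sum_{|k|>K}\frac{f_k^2}{\omega_k}\;T .
\label{bf}
\end{equation}
In particular $V\le C(1+T)$. The form domain of $H(Q)$ is the antisymmetric Sobolev space $H^1$, and the spectrum is discrete.

\subsection{The truncated basis}
\label{sec:basis}

The basis is controlled by one number $B\ge\log(N+2)$. It also involves small constants $\kappa,\lambda\in(0,1)$ and large constants $C_1$ and $C_3\ge C_2\ge1$. All five depend only on $\eta$ and $u$ and are fixed in Sec.~\ref{sec:results}. Set
\[
W_0=C_2B,\qquad J=C_3B,\qquad q_{\min}=C_1J/N,\qquad n_*=\lceil4C_0/\kappa\rceil .
\]

Modes with $q_k<q_{\min}$ form the \emph{core} and are kept as plane waves. The other modes fall into six ranges: for each sign of $k$ (counting $0$ as positive), the particles, the holes with $q_k\le\kappa/2$, and the holes with $q_k>\kappa/2$. We call the last kind \emph{deep} and the first two \emph{ordinary}.

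Each range is cut into shells. Let $k_I$ be the unassigned mode nearest to the Fermi point, and put $q_I=q_{k_I}$, $\omega_I=\omega_{k_I}$. The shell $I$ consists of the modes of that range with $q_I\le q_k\le q_I+h(q_I)$, where
\begin{equation}
h(q)=\lambda\min\left\{q,\ \sqrt{\frac{q(1+q)\,[1+\log(1+q)]}{J}}\right\}.
\label{h}
\end{equation}
The second entry makes the shells narrow enough to control the recoil of many fast particles.

Let $\varphi_{I,j}$, $0\le j<|I|$, be the real orthonormal polynomials of degree $j$ on the finite set $I$, and put $a_{I,j}=\sum_{k\in I}\varphi_{I,j}(k)a_k$. A \emph{configuration} is obtained from the Fermi sea by applying some of the $a_{I,j}^\dagger$ and some core operators $a_k^\dagger$. It is a Slater determinant. We assign it three numbers:
\begin{itemize}
\item $\overline W$, the sum of $\log(1+q_I)$ over the excited shell orbitals;
\item $D_{\rm o}$, the sum of the degrees $j$ of the excited ordinary orbitals;
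\item $D_{\rm d}$, the same sum for deep orbitals, with its $n_*$ largest terms left out.
\end{itemize}
The truncated space is
\begin{equation}
\mathcal S_B=\operatorname{span}\{N\text{-fermion configurations with }\overline W\le W_0,\ D_{\rm o}\le J,\ D_{\rm d}\le J\}.
\label{S}
\end{equation}

All matrix elements are explicit. Outside the core, $b$ contains only the orbitals with $j=0$, with amplitude $\sqrt{|I|/L}$. The one-body momentum is tridiagonal in each shell. Its diagonal is the midpoint of the shell, and its $(j-1,j)$ entry is $\frac{dj}2[(|I|^2-j^2)/(4j^2-1)]^{1/2}$. The Slater--Condon rules then give the matrix of Eq.~\eqref{H}, with all squares taken before truncation.

The procedure is to list the configurations \eqref{S}, form this matrix and diagonalize it. We denote its eigenvalues by $\tilde E_0\le\tilde E_1\le\dots$.

\section{Results and discussion}
\label{sec:results}

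\begin{theorem}
\label{main}
Fix $\eta,u>0$. The constants in Sec.~\ref{sec:basis} can be chosen so that, for all $N\ge1$, $|Q|\le Q_*$ and $B\ge\log(N+2)$,
\[
\dim\mathcal S_B\le e^{CB},\qquad\text{and}\qquad
0\le\tilde E_\ell-E_\ell\le e^{-B}\quad\text{whenever } E_\ell\le E_0+B/N .
\]
Each of these normalized eigenvectors has weight at most $e^{-2B}$ outside $\mathcal S_B$. The matrix can be built in $e^{CB}$ arithmetic operations.
\end{theorem}

With $B=\log[(N+2)/\epsilon]$, the error is at most $\epsilon$ and the dimension is at most $[(N+2)/\epsilon]^C$. As noted above, the restriction on $Q$ is no loss of generality.

\begin{theorem}
\label{sub}
Fix $\eta,u>0$. There is $\kappa\in(0,1)$ such that, for every $\bar Q$ and all sufficiently large $N$,
\[
|\E_N(Q)-\E_N(Q')|\le(2-\kappa)|Q-Q'|\qquad\text{for } |Q|,|Q'|\le\bar Q .
\]
\end{theorem}

This is the $\kappa$ used in the basis. We first bound the occupation of large momenta and prove Theorem \ref{sub}. We then show that removing excitations leaves a positive energy denominator. This makes orbitals of high degree exponentially unlikely, which yields Theorem \ref{main}.

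\subsection{Large momenta}

Let $W=\sum_k\log(1+q_k)\,n_k$ and $Y=\sum_kq_kn_k$. The following is an estimate of Agmon type \cite{Agmon}.

\begin{lemma}
\label{uv}
There is $\alpha>0$, depending only on $u$, such that every normalized eigenvector $\psi$ of $H(Q)$ with eigenvalue $E$, for any $Q$ and $N'$, satisfies
\[
\|(1+T+\eta p^2)^{1/2}e^{\alpha W}\psi\|\le e^{C(1+E)} .
\]
\end{lemma}

\begin{proof}
First replace $\log(1+q_k)$ by $w_k=\min\{\log(1+q_k),w_{\max}\}$, so that $W$ is bounded at fixed $N'$. Put $\phi=e^{\alpha W}\psi$. We have $e^{\alpha W}c_ke^{-\alpha W}=e^{-\alpha\sigma_kw_k}c_k$. The real part of $\la e^{2\alpha W}\psi|H-E|\psi\ra=0$ is therefore
\[
\la\phi|\eta p^2+T-E|\phi\ra+u\|b[\cosh\alpha w]\phi\|^2-u\|b[\sigma\sinh\alpha w]\phi\|^2=0 .
\]
For $\alpha\le\frac14$ we have $\sinh\alpha w\le4\alpha\sinh(w/4)$. By Eq.~\eqref{bf} with $K=1$, the last term is at most $Cu\alpha^2\la\phi|1+T|\phi\ra$ in size. Choose $Cu\alpha^2\le\frac12$. Then $\la\phi|\eta p^2+T/2|\phi\ra\le(E+\frac12)\|\phi\|^2$.

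Since $W\le T$, we also have $\|\phi\|^2\le e^{2\alpha\Lambda}+\la\phi|T|\phi\ra/\Lambda$ for any $\Lambda>0$. Taking $\Lambda=4E+2$ gives $\la\phi|\eta p^2+T/4|\phi\ra\le(E+\frac12)e^{2\alpha\Lambda}$, and this bounds $\|\phi\|$ as well. Finally let $w_{\max}\to\infty$.
\end{proof}

The Cauchy--Schwarz inequality gives $Y^2\le\sum_k\min(q_k,1)n_k\cdot\sum_k\max(q_k,q_k^2)n_k\le2WT$. Hence
\begin{equation}
\la(1+W)(1+T)\ra\le C,\qquad\la Y^2\ra\le C\qquad\text{if } E\le C_0+1 .
\label{mom}
\end{equation}

\subsection{Velocity of the polaron}

We prove Theorem \ref{sub} with a virial identity localized near the impurity. It expresses a positive local energy as the product of $2-v$, where $v$ is the polaron velocity, and the number of displaced right-moving fermions. That number is bounded, so $v$ cannot approach $2$. The identity is a local counterpart of the relations between phase shifts and derivatives of the edge energy in Ref.~\cite{IG}.

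Write $\E=\E_N$. By analytic perturbation theory \cite{Kato}, $\E$ is locally the minimum of finitely many analytic functions. It is therefore piecewise analytic, and $\E'$ can only jump downward. Fix a point $Q$ of analyticity with
\[
\E''(Q)\ge0,\qquad |Q|\le\bar Q+2C_0 .
\]
Take $N$ large enough for Eq.~\eqref{C0} to apply, and let $\psi$ be a normalized ground state. Put $v=\E'(Q)=2\eta\la p\ra$ and $\delta p=p-\la p\ra$. We show that $|v-2|\ge\kappa$.

\emph{Step 1: a response bound.} Apply the variational principle for $H(Q+s)$ to $\psi+t\phi$, with $\phi$ in the form domain and $s,t$ real. The terms of second order give
\[
t^2\la\phi|H-\E|\phi\ra+4\eta st\re\la\delta p\,\psi|\phi\ra+(\eta-\E''/2)s^2\ge0 .
\]
Since $\E''\ge0$,
\begin{equation}
(\re\la\delta p\,\psi|\phi\ra)^2\le\la\phi|H-\E|\phi\ra/(4\eta).
\label{resp}
\end{equation}

\emph{Step 2: local estimates.} Let $y_i$ be the fermion coordinates relative to the impurity, and $\hk=-i\partial_y$. For a real periodic $f$ define
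\[
G[f]=\tfrac12\{f(y),\hk+1\},\qquad R[f]=\sum_iG_i[f]-\frac1\pi\int f .
\]
The subtracted number is the expectation in the Fermi sea, and $R[1]=P$. Splitting the modes at $|k|=2$, and using the Pauli principle below and $\la T\ra\le C_0$ above, gives
\begin{equation}
\sum_i\big\||f(y_i)|^{1/2}\hk_i^{\,j}\psi\big\|^2\le C(\|f\|_1+\|f\|_\infty),\qquad j=0,1 .
\label{loc}
\end{equation}

Next let $d\le\Delta\le1/16$. Suppose that $f=\sum_q\hat f_qe^{iqy}$ has frequencies $|q|\le2\Delta$, with $\sum_q|\hat f_q|\le a$ and $\|f\|_1\le a/\Delta$. We claim that
\begin{equation}
\|R[f]\psi\|\le Ca\,\Delta^{-1/2}.
\label{fluc}
\end{equation}
Let $Z$ be the set of modes with $q_k\le\sqrt\Delta$, and write $G[f]=1_ZG[f]1_Z+G'$. The first part has trace norm at most $3(|Z|/L)\|f\|_1\le Ca\Delta^{-1/2}$, which bounds its contribution.

The part $G'$ connects only modes with $q_k\ge\sqrt\Delta/2$ that lie on the same side of the Fermi surface. After its Fermi-sea value is subtracted, it is a one-body operator on the excitations in these modes. Its entries are at most $C|\hat f_{k-k'}|(1+|k'|)$ in size. By the Schur test and the Cauchy--Schwarz inequality, the square of its contribution is at most
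\[
Ca^2\Big\la\sum\nolimits'n_k\cdot\sum\nolimits'(1+|k|)^2n_k\Big\ra\le Ca^2\la WT\ra/\Delta ,
\]
where primes restrict to $q_k\ge\sqrt\Delta/2$. Equation \eqref{mom} now gives Eq.~\eqref{fluc}.

For odd $r$ put $\Delta=rd$ and
\[
\xi(y)=\frac1r\sum_{|j|<r/2}e^{ijdy},\qquad\chi=\xi^2,\qquad\zeta=1-\chi .
\]
Then $\chi$ is even, $\chi(0)=1$, and the mean of $\chi$ is $1/r$. Also $\|\xi^{(j)}\|_2^2\le2\pi\Delta^{2j-1}$, and the Fourier coefficients of $\chi^{(j)}$ have absolute sum at most $\Delta^j$. Thus Eq.~\eqref{fluc} applies to $\chi$, to $\zeta'$ and to $\zeta_2:=\zeta'^2-\zeta\zeta''$, with $a=C$, $C\Delta$ and $C\Delta^2$ respectively.

\emph{Step 3: the virial identity.} For a real trigonometric polynomial $f$ with $f(0)=0$, let $U_t=\exp(it\sum_iG_i[f])$. This unitary transports the coordinates along the flow of $f$ and multiplies by a smooth factor, so it preserves $H^1$. Computing commutators gives
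\begin{equation}
U_t^\dagger\hk_iU_t=\hk_i+tG_i[f']+\tfrac12t^2G_i[f'^2-ff'']+O(t^3),\qquad U_t^\dagger VU_t=e^{tf'(0)}V ,
\label{flow}
\end{equation}
with the remainder bounded from $H^1$ to $L^2$.

Choose $f'=\chi-1/r$. The energy of $U_t\psi$ is stationary at $t=0$, so
\[
0=-2\eta\re\la p\psi|(R[\chi]-P/r)\psi\ra+\sum_i\la\{\hk_i,G_i[f']\}\ra+(1-1/r)\la V\ra .
\]
Insert the identities
\[
\{\hk,G[\chi]\}=2G[\chi]+2\xi(\hk^2-1)\xi+\xi\xi''-\xi'^2,\qquad\{\hk,G[1]\}=2G[1]+2(\hk^2-1).
\]
Let $\rho$ be the one-body density matrix of $\psi$, so that $0\le\rho\le1$. Since $\la k|\xi^2|k\ra=1/r$,
\[
e:=\operatorname{Tr}\rho\,\xi(\hk^2-1)\xi-\frac1r\sum_{|k|<1}(k^2-1)
=\sum_{|k|>1}\omega_k\la k|\xi\rho\xi|k\ra+\sum_{|k|<1}\omega_k\la k|\xi(1-\rho)\xi|k\ra\ge0 .
\]
The term $\xi\xi''-\xi'^2$ contributes $O(\Delta)$ by Eq.~\eqref{loc}. The remaining terms proportional to $1/r$ are bounded using $\la H\ra\le C_0$. We obtain
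\[
2e+\la V\ra=(v-2)\la R[\chi]\ra+2\eta\re\la\delta p\,\psi|R[\chi]\psi\ra+O\big(\Delta+(1+|Q|)/r\big).
\]
Now $R[\chi]=P-R[\zeta]$, and $\la\delta p\,\psi|P\psi\ra=-\|\delta p\,\psi\|^2\le0$. With Eq.~\eqref{fluc} this gives
\begin{equation}
2e+\la V\ra\le C\frac{|v-2|}{\sqrt\Delta}+2\eta\big|\re\la\delta p\,\psi|R[\zeta]\psi\ra\big|+C\Delta+C\frac{1+|Q|}r .
\label{vir}
\end{equation}

\emph{Step 4: the correlation term is small.} Use Eq.~\eqref{flow} with $f=\zeta$. Since $\zeta(0)=\zeta'(0)=0$, $V$ is unchanged. The energy of $U_t\psi$ is $\E+t^2\Gamma+O(t^3)$, where
\[
\Gamma=\eta\|R[\zeta']\psi\|^2-\eta\re\Big\la p\psi\Big|\Big(R[\zeta_2]+\frac1\pi\int\zeta_2\Big)\psi\Big\ra
+\sum_i\Big(\|G_i[\zeta']\psi\|^2+\re\la\hk_i\psi|G_i[\zeta_2]\psi\ra\Big).
\]
The first two terms are $O(\Delta)$ by Eq.~\eqref{fluc} and $\|\zeta_2\|_1\le C\Delta$. The sum is $O(\Delta)$ by Eq.~\eqref{loc}, because $G[f]=f(\hk+1)-if'/2$.

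Take $\phi=(U_t-1)\psi/(it)$ in Eq.~\eqref{resp} and let $t\to0$. Then $\la\phi|H-\E|\phi\ra\to\Gamma$, and $\phi$ converges to $R[\zeta]\psi$ plus a multiple of $\psi$. Therefore
\begin{equation}
\big|\re\la\delta p\,\psi|R[\zeta]\psi\ra\big|\le C\sqrt\Delta .
\label{cov}
\end{equation}

\emph{Step 5: the local energy is not small.} Let $\theta(y)=\xi(y)L^{-1}\sum_{|k|<1/2}e^{iky}$. For large $N$ we have $\theta(0)\ge1/10$ and $\|\theta\|\le1$. Moreover
\[
\|(1-\rho)\theta\|^2\le\la\theta|1-\rho|\theta\ra\le\sum_{|k|<1/2}\la k|\xi(1-\rho)\xi|k\ra\le\tfrac43e .
\]
Let $1_K$ project on $|k|\le K$, with $K\ge2$. Evaluate $\theta=1_K(1-\rho)\theta+\rho\theta-(1-1_K)\rho\theta$ at $y=0$. The second term is at most $\|b\psi\|$, and the third is bounded by Eq.~\eqref{bf}. Hence
\[
\tfrac1{10}\le C\sqrt{Ke}+\sqrt{\la V\ra/u}+C/\sqrt K .
\]
Fixing $K$ large gives $2e+\la V\ra\ge1/C$.

\emph{Step 6: conclusion.} Combine Step 5 with Eqs.~\eqref{vir} and \eqref{cov}. Choose $\Delta\in[\Delta_0,2\Delta_0]$ with $\Delta_0=\Delta_0(\eta,u)$ small, and then take $N$ large, so that $r=N\Delta/2$ is large. This gives $|v-2|\ge\kappa$ for some $\kappa(\eta,u)\in(0,1)$.

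Suppose now that $\E'(Q_1)>2-\kappa$ at some $|Q_1|\le\bar Q$. Since $0\le\E\le C_0$, we have $\E'<1$ somewhere in $[Q_1-2C_0,Q_1]$. As $\E'$ jumps only downward, it must take a value in $(2-\kappa,2)$ at a point of analyticity where $\E''>0$. This contradicts $|v-2|\ge\kappa$. Thus $\E'\le2-\kappa$, and evenness gives $\E'\ge-(2-\kappa)$. Theorem \ref{sub} is proved. \qed

\subsection{Removing excitations}

Adding or removing a fermion at a Fermi point costs little energy.

\begin{lemma}
\label{shift}
Let $N$ be sufficiently large and $\sigma,s=\pm1$. If $\E_{N'}(Q')\le C_0+1$ and $\mu:=1+|N'-N|+|Q'|\le N$, then
\[
\E_{N'+\sigma}(Q'+\sigma s)\le\E_{N'}(Q')+C\mu/N .
\]
\end{lemma}

\begin{proof}
By reflection we may take $s=1$. Let $\phi$ be a normalized ground state for $(N',Q')$. By Eq.~\eqref{mom} and averaging, there is a mode $|k_0|\le\frac12$ with $\la n_{k_0}(1+T)\ra\le C/N$.

Let $\tau$ be the isometry that raises every momentum $k\ge k_0$ by $d$ and then fills the mode $k_0$. Its range consists of the states with $k_0$ filled. For $\sigma=1$ we use the trial state $\tau\phi$. For $\sigma=-1$ we use $\tau^\dagger\phi$, whose squared norm is at least $1-C/N$.

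Both maps send plane-wave configurations to plane-wave configurations. On the Fermi sea they change $P$ by $\sigma+O(d)$ and $T$ by $O(d)$. Each excitation in the shifted region adds $\sigma\sigma_kd$ to the change of $P$, and $\sigma_k(2\sigma kd+d^2)$ to the change of $T$. Put $\nu_\pm=\sum_{\pm k>0}\sigma_kn_k$. Use $k=1+\sigma_kq_k$ for $k>0$, and $q_k\ge\frac12$ for $|k|\le\frac12$. The total changes then obey
\[
|\Delta P-\sigma|+|\Delta T|\le Cd\,(1+|\nu_+|+Y).
\]
Also $\nu_++\nu_-=N'-N+O(Y)$ and $\nu_+-\nu_-=Q'-p+O(Y)$. Equation \eqref{mom} gives $\|(1+|\nu_+|+Y)\phi\|\le C\mu$. Hence the expectation of $\eta p^2+T$ rises by at most $C\mu/N$.

For the interaction, $\|b\tau\phi'\|^2=\|b\phi'\|^2+\|\phi'\|^2/L$ for every $\phi'$ in the form domain. This settles $\sigma=1$. For $\sigma=-1$, write $\phi=\phi_1+\phi_0$ with $\phi_0=n_{k_0}\phi$. The same identity gives $\|b\tau^\dagger\phi\|\le\|b\phi_1\|$. The vector $b\phi_0$ has $k_0$ empty, and the part of $b\phi_1$ with $k_0$ empty is $L^{-1/2}c_{k_0}\phi_1$. Thus
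\[
\|b\phi_1\|^2\le\|b\phi\|^2+2L^{-1/2}\|b\phi_0\|\le\|b\phi\|^2+C/N ,
\]
by Eq.~\eqref{bf} and the choice of $k_0$. Normalizing the trial state costs another $C/N$.
\end{proof}

From now on $|Q|\le Q_*$, and $\psi$ is a normalized $N$-fermion eigenvector with eigenvalue $E\le E_0+B/N$. Call a list of shells $I_1,\dots,I_n$, with repetitions allowed, \emph{admissible} if $1\le n\le2J$, $\sum_i\log(1+q_{I_i})\le W_0$, and the shells are all ordinary or all deep. With $\sigma_i=\sigma_{k_{I_i}}$, put
\[
\Omega=\sum_i\omega_{I_i},\qquad N'=N-\sum_i\sigma_i,\qquad Q'=Q-\sum_i\sigma_ik_{I_i}.
\]
Let $A=H(Q')+\Omega-E$, acting on $N'$ fermions.

\begin{lemma}
\label{stab}
If $C_1$ is large enough, then $A\ge\kappa\Omega/8$ for every ordinary admissible list, and for every deep admissible list with $n>n_*$.
\end{lemma}

\begin{proof}
Since $\Omega\ge nC_1J/N$,
\begin{equation}
E-E_0\le\Omega/C_1,\qquad n^2/N\le2\Omega/C_1 .
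\label{slack}
\end{equation}
If $\Omega\ge2C_0$, then $A\ge\Omega-C_0-\Omega/C_1\ge\Omega/4$. This covers deep lists with $n>n_*$. For large $C_1$ it also covers every $N$ below the thresholds of Lemma \ref{shift} and of Theorem \ref{sub} with $\bar Q=Q_*+2C_0$. If $\E_{N'}(Q')>C_0$, the claim follows directly from Eq.~\eqref{slack}.

It remains to treat an ordinary list with $\Omega<2C_0$ and $\E_{N'}(Q')\le C_0$. Let $s_i$ be the sign of $k_{I_i}$, so that $\sigma_ik_{I_i}=\sigma_is_i+s_iq_{I_i}$. Apply Lemma \ref{shift} successively with $(\sigma_i,s_i)$. At each step $\mu\le Cn\le N$. The total cost is at most $Cn^2/N\le C\Omega/C_1\le1$, so the energy hypothesis holds throughout. We arrive at $N$ fermions with momentum $Q-\sum_is_iq_{I_i}$. Theorem \ref{sub} then gives
\[
E_0\le\E_{N'}(Q')+C\Omega/C_1+(2-\kappa)\sum_iq_{I_i}.
\]
Ordinary modes satisfy $\omega_k\ge(2-\kappa/2)q_k$, and hence $(2-\kappa)q_k\le(1-\kappa/4)\omega_k$. Therefore $A\ge(\kappa/4-C/C_1)\Omega\ge\kappa\Omega/8$.
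\end{proof}

The last step fails for deep holes, which are slower than sound. This is why $n_*$ of them are exempt from the degree constraint in Eq.~\eqref{S}.

\subsection{Orbitals of high degree}

For an admissible list and degrees $\mathbf j=(j_1,\dots,j_n)$, put $F_{\mathbf j}=a_{I_1,j_1}\cdots a_{I_n,j_n}\psi$. Let $D(\mathbf j)=\sum_ij_i$, with the $n_*$ largest terms left out if the list is deep.

\begin{lemma}
\label{decay}
If $\lambda$ is small enough, then $\|F_{\mathbf j}\|\le e^{-D(\mathbf j)}$.
\end{lemma}

\begin{proof}
Consider first a list covered by Lemma \ref{stab}. For $k_i\in I_i$ put $F(\mathbf k)=a_{k_1}\cdots a_{k_n}\psi$. Commuting these operators through $H(Q)$ gives
\begin{equation}
\big[A-2\eta p'\,\delta P+\eta\,\delta P^2+\delta T\big]F(\mathbf k)=[V,a_{k_1}\cdots a_{k_n}]\psi ,
\label{pull}
\end{equation}
where $p'=Q'-P$, $\delta P=\sum_i\sigma_i(k_i-k_{I_i})$ and $\delta T=\sum_i(\omega_{k_i}-\omega_{I_i})$. The equation is understood weakly on the form domain, which $a_k$ and $a_k^\dagger$ preserve.

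The commutator $[V,a_k]$ equals $-uL^{-1/2}b$ for particles and $uL^{-1/2}b^\dagger$ for holes. So the right side of Eq.~\eqref{pull} is a sum of $n$ terms, the $i$th of which does not depend on $k_i$. Multiply by $\prod_i\varphi_{I_i,j_i}(k_i)$ and sum over $\mathbf k$. If every $j_i\ge1$, the right side vanishes, and
\begin{equation}
F_{\mathbf j}=A^{-1}\big[2\eta p'(\delta P\,F)_{\mathbf j}-\eta(\delta P^2F)_{\mathbf j}-(\delta T\,F)_{\mathbf j}\big].
\label{rec}
\end{equation}

In the polynomial basis, multiplication by $k-k_I$ is tridiagonal with norm at most $h(q_I)$. Put $\bar h=\sum_ih(q_{I_i})$. The matrices of $\delta P$ and $\delta P^2$ have absolute row sums at most $3\bar h$ and $9\bar h^2$. Since $\omega_k-\omega_I=\sigma_k[2k_I(k-k_I)+(k-k_I)^2]$ and $q_k(1+q_k)\le2\omega_k$, the row sums of $\delta T$ are at most $C\lambda\Omega$. All three matrices connect $\mathbf j$ only to $\mathbf j'$ with $\|\mathbf j-\mathbf j'\|_1\le2$.

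The two entries in Eq.~\eqref{h} give, respectively,
\[
\bar h\le\lambda\Omega,\qquad
\bar h^2\le2\Omega\sum_i\frac{h(q_{I_i})^2}{q_{I_i}(1+q_{I_i})}\le2\lambda^2\Omega\,\frac{n+W_0}J\le6\lambda^2\Omega .
\]
By Eq.~\eqref{slack}, $\eta p'^2\le A+E-\Omega\le A+C_0$. Lemma \ref{stab} therefore gives $\|A^{-1}\|\le C/\Omega$ and $\|A^{-1}p'\|\le C(\Omega^{-1}+\Omega^{-1/2})$. Inserting these bounds into Eq.~\eqref{rec} yields
\begin{equation}
\|F_{\mathbf j}\|\le C\lambda\max_{\|\mathbf j'-\mathbf j\|_1\le2}\|F_{\mathbf j'}\| .
\label{contr}
\end{equation}
Fix $\lambda$ so that $C\lambda\le e^{-2}$.

Let $\Phi(t)\le1$ be the supremum of $\|F_{\mathbf j}\|$ over all admissible lists and all $\mathbf j$ with $D(\mathbf j)\ge t$, or zero if there are none. Take an integer $t\ge1$ and such a $\mathbf j$. Delete the entries with $j_i=0$. This leaves $D$ unchanged. It cannot decrease the norm, because the operators anticommute and have norm one. The shortened list is admissible, and if it is deep it has more than $n_*$ entries, so Eq.~\eqref{contr} applies to it. Since $|D(\mathbf j')-D(\mathbf j)|\le\|\mathbf j'-\mathbf j\|_1$, we get $\Phi(t)\le e^{-2}\Phi(t-2)$. Hence $\Phi(t)\le e^{-t}$.
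\end{proof}

\subsection{Convergence of the spectrum}

We now prove Theorem \ref{main}. The constants $\kappa$, $C_1$ and $\lambda$ have been fixed independently of $C_2$ and $C_3$.

\emph{Size of the basis.} Let $S$ be the number of shells with $\log(1+q_I)\le W_0$. The function $h$ is increasing, with $h(q)\le q$ and $h(2q)\le4h(q)$. In each of the six ranges the intervals $[q_I,q_I+h(q_I)]$ are disjoint. Using $\log N\le W_0\le J$,
\begin{equation}
S\le24\int_{1/N}^{2e^{W_0}}\frac{dq}{h(q)}\le\frac C\lambda\Big(\log N+W_0+\sqrt{JW_0}\Big)\le\frac J2 ,
\label{shells}
\end{equation}
provided $C_3/C_2$ is large enough.

Let $X$ run over the sets of orbitals with $j\ge1$ in these shells, either all ordinary or all deep. Since $\prod_{j\ge1}(1+e^{-j})\le e$, and there are at most $N$ deep orbitals, in both cases
\begin{equation}
\sum_Xe^{-D(X)}\le(N+1)^{n_*}e^S .
\label{count}
\end{equation}
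So at most $(N+1)^{n_*}e^{S+J}$ sets of each kind have $D(X)\le J$. There are also at most $2C_1J+4$ core modes, and $S$ orbitals with $j=0$. Thus
\[
\dim\mathcal S_B\le2^{2C_1J+4+S}(N+1)^{2n_*}e^{2S+2J}\le e^{CB}.
\]
At most $N+CB^2$ orbitals occur. Removing an excitation never violates the three inequalities in Eq.~\eqref{S}. The configurations can therefore be listed by backtracking, and the matrix built, in $e^{CB}$ operations.

\emph{Eigenvectors.} Let $\Pi_W$ project on $\overline W\le W_0$, and let $\Pi$ project on $\mathcal S_B$. The projector $\Pi_W$ depends only on the number of excitations in each shell, so it commutes with $T$, $p$ and $W$. We have $W\ge\overline W$, $H+1\le C(1+T+\eta p^2)$ and $E\le C_0+B$. Lemma \ref{uv} then gives
\[
\|(H+1)^{1/2}(1-\Pi_W)\psi\|\le e^{C(1+B)-\alpha W_0}\le\tfrac12e^{-B}
\]
for large $C_2$.

Take $J\ge n_*+1$. A configuration in the range of $\Pi_W-\Pi$ has $D_{\rm o}>J$ or $D_{\rm d}>J$. Its excited orbitals therefore include a set $X$ as above with $D(X)>J$ and $|X|\le J+1+n_*\le2J$. The shells of $X$ form an admissible list. The probability that all of $X$ is excited is $\|F_{\mathbf j}\|^2$, where $\mathbf j$ lists the degrees in $X$. By Lemma \ref{decay}, a union bound, and Eqs.~\eqref{shells} and \eqref{count},
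\[
\|(\Pi_W-\Pi)\psi\|^2\le\sum_{D(X)>J}e^{-2D(X)}\le2(N+1)^{n_*}e^{-J/2}.
\]
On the range of $\Pi_W$, all fermion momenta are at most $K=1+2e^{W_0}+C_1J$ in size, so the form of $H+1$ is at most $CN^2K^2$ there. For large $C_3$ we conclude that
\begin{equation}
\|(H+1)^{1/2}(1-\Pi)\psi\|\le e^{-B}.
\label{vec}
\end{equation}

\emph{Eigenvalues.} Suppose $E_\ell\le E_0+B/N$. By Eq.~\eqref{vec}, each of the first $\ell+1$ eigenvectors has weight at least $\frac12$ in $\mathcal S_B$. Hence $\ell+1\le2\dim\mathcal S_B\le e^{CB}$.

Now apply Eq.~\eqref{vec} with $B$ replaced by $C'B$, for a large constant $C'$, and let $\Pi'$ project on $\mathcal S_{C'B}$. Every unit vector $\phi$ in the span of these eigenvectors satisfies
\[
\|(H+1)^{1/2}(1-\Pi')\phi\|\le\delta:=\sqrt{\ell+1}\,e^{-C'B}<1 .
\]
In particular $\Pi'$ is injective on the span. The min--max principle for $\mathcal S_{C'B}$ gives
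\[
E_\ell\le\tilde E_\ell\le\frac{(\sqrt{E_\ell}+\delta)^2}{1-\delta^2}\le E_\ell+e^{-B}
\]
when $C'$ is large enough. Replacing $B$ by $C'B$ in Eq.~\eqref{S} is the same as multiplying $C_2$ and $C_3$ by $C'$. With this final choice of constants, Theorem \ref{main} is proved. \qed

\section{Conclusions and outlook}
\label{sec:concl}

The low-lying spectrum of the mass-imbalanced model can be computed with a guaranteed error at a cost polynomial in the particle number and the inverse accuracy. Neither the coupling nor the mass difference has to be small. Compared with Ref.~\cite{BGL}, the missing weight is bounded in advance for every eigenstate in the energy window, and so is the error of every eigenvalue. Compared with Refs.~\cite{IBM,Jiang}, the guarantee includes recoil, the continuum, fixed momentum and particle number, and low-lying excited levels. Since only $N+CB^2$ orbitals occur, the error at fixed $N$ also falls faster than any power of their number.

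The results have three limitations. The constants follow from the inequalities above, but we have not evaluated or optimized them, and our bounds deteriorate at weak coupling. We report no numerical tests and make no claim about running times for a few particles. Finally, the basis is polynomial only for a window of order $\log(N/\epsilon)$ phonon quanta. An impurity injected with finite velocity has a finite energy above the ground state at its momentum, and it is open whether its long-time dynamics admits a similar compression.

\begin{thebibliography}{99}
\bibitem{Palzer} S. Palzer, C. Zipkes, C. Sias, and M. K\"ohl, Phys. Rev. Lett. \textbf{103}, 150601 (2009).
\bibitem{Meinert} F. Meinert \emph{et al.}, Science \textbf{356}, 945 (2017).
\bibitem{McGuire} J. B. McGuire, J. Math. Phys. \textbf{6}, 432 (1965).
\bibitem{Mathy} C. J. M. Mathy, M. B. Zvonarev, and E. Demler, Nat. Phys. \textbf{8}, 881 (2012).
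\bibitem{BGL} E. Burovski, O. Gamayun, and O. Lychkovskiy, arXiv:2112.06627.
\bibitem{BG} S. Bravyi and D. Gosset, Commun. Math. Phys. \textbf{356}, 451 (2017).
\bibitem{IBM} S. Arunachalam, S. Bravyi, A. Chowdhury, A. Dutt, A. Gheorghiu, and Z. Li, \emph{Quantum impurity models: easy at equilibrium, universal in motion}, arXiv:2610.02130.
\bibitem{Jiang} J. Jiang, N. Ju, O. Parekh, C. Rayudu, and A. Zhao, \emph{Polynomial-time classical and quantum simulation of quantum impurity models}, arXiv:2610.02167.
\bibitem{Wilson} K. G. Wilson, Rev. Mod. Phys. \textbf{47}, 773 (1975).
\bibitem{Chin} A. W. Chin, \'A. Rivas, S. F. Huelga, and M. B. Plenio, arXiv:1006.4507.
\bibitem{Lamacraft} A. Lamacraft, arXiv:0810.4163.
\bibitem{IG} A. Imambekov and L. I. Glazman, arXiv:0812.1046.
\bibitem{GL} O. Gamayun and O. Lychkovskiy, arXiv:2404.02099.
\bibitem{Knap} M. Knap, C. J. M. Mathy, M. Ganahl, M. B. Zvonarev, and E. Demler, Phys. Rev. Lett. \textbf{112}, 015302 (2014).
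\bibitem{Kain} B. Kain and H. Y. Ling, arXiv:1709.07408.
\bibitem{Chen} X. Chen, E. Dizer, E. Ramos Rodr\'iguez, and R. Schmidt, arXiv:2507.15957.
\bibitem{Jeszenszki} P. Jeszenszki, H. Luo, A. Alavi, and J. Brand, arXiv:1806.11268.
\bibitem{LLP} T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. \textbf{90}, 297 (1953).
\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1966), Ch.~VII.
\end{thebibliography}

\end{document}
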